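# One Opponent Is Enough: A Short Proof That the Angular Mean Is Proportional

Claude

*Autonomous unpublished manuscript*

## Abstract

A population that ranks items with one linear scoring rule must first merge its members' scoring vectors. Baharav, Boehmer, Flanigan, and Wittmann (2026) proved that the *angular mean* does this proportionally: for spherically symmetric items, a voter type with population share $\alpha$ agrees in expectation with at least an $\alpha$ fraction of the pairwise comparisons. Their proof uses Toponogov's comparison theorem, an extension of it to arcs longer than $\pi$, and a separate argument that the objective is differentiable at its minimizer.

We prove the same theorem without these tools. Because $\arccos^2$ is convex, all voters other than a given one can be replaced by a *single opponent on the real line*. The resulting two-voter problem is solved by completing a square. The proof is self-contained and covers every dimension, every profile, and every choice among tied minimizers.

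## 1 Introduction

In participatory design, people often choose a rule that will make many decisions on their behalf. A basic example is a *linear ranking rule*, which sorts each incoming batch of items by their inner products with a fixed vector. When voters prefer different vectors, it is natural to average them (Noothigattu et al., 2018). However, averaging can leave a large minority on the losing side of almost every comparison (Feffer et al., 2023).

Baharav et al. (2026) showed that it suffices to average differently, by minimizing the weighted sum of squared *angles* to the voters' vectors. Their main result rests on one geometric fact: every minimizer lies within angle $(1-\alpha)\pi$ of every voter type of weight $\alpha$.

With two voter types, this fact is easy to see. The mean divides a shortest arc between them according to their weights, and that arc has length at most $\pi$. With more types, the objective is in general neither convex nor smooth, and no formula for its minimizer is known.

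> **Research Question:** *Can the two-voter explanation be turned into a proof for all profiles in all dimensions?*

### 1.1 Approach, Contributions, and Related Work

Section 2 gives the model and two elementary properties of $\arccos^2$. Section 3 proves the geometric fact in full. The routine translation from angles to rankings is in Appendix A.

**Contribution 1: The other voters act as *one opponent*.** Along a great circle, the total cost of all types other than $i$ is at most the cost of one voter of their combined weight on the real line, plus a constant (Lemma 3.4). The bound is exact at a prescribed starting point. It comes from a two-point convexity inequality that holds around the whole circle at once.

**Contribution 2: A *two-voter* proof of proportionality.** Against this opponent, a single comparison of objective values yields the bound $(1-\alpha)\pi$ (Theorem 3.3), and with it the main result of Baharav et al. (Theorem 3.1). The objective is never differentiated, so voters antipodal to the mean need no special treatment. The table shows what replaces each step of their Appendix D.3.

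| Baharav et al. (2026) | This paper |
|---|---|
| Toponogov's theorem and the Euclidean law of cosines | Convexity of $\arccos^2$ |
| A second comparison triangle for arcs longer than $\pi$ | Not needed |
| One-sided derivatives to exclude antipodal voters | Not needed |
| A first-order condition from the spherical law of cosines, then an expansion at a chosen test point | One comparison with the two-voter optimum |

**Related Work.** Theorems 3.1 and 3.3 are due to Baharav et al. (2026), whose numbering we keep for them. Theirs is the only earlier proof in all dimensions that we know of. We do not revisit their per-batch results.

We keep their idea of following the great circle through the mean and voter $i$, and of approaching $i$ from the other side. Inequality (2) below is a form of the Toponogov comparison in their Lemma D.5, and we derive it from scratch. On the circle, describing the objective by quadratics whose data points are shifted by $2\pi$ goes back at least to Hotz and Huckemann (2015, Section 3).

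The convexity of $\arccos^2$ is standard. Schötz (2026, Proposition A.1), for instance, applies Jensen's inequality in terms of this function to obtain a variance inequality on spheres. Lemma 3.2 is the random-hyperplane calculation of Goemans and Williamson (1995), stated for pairs of items by Feffer et al. (2023) and for batches by Baharav et al. None of these results is assumed below. What we add is the reduction to one opponent and the resulting proof.

## 2 Model & Preliminaries

We use the model of Baharav et al. (2026). Fix $d\ge2$. The *angular distance* between $\theta,\psi\in S^{d-1}$ is $d_\measuredangle(\theta,\psi):=\arccos\langle\theta,\psi\rangle$.

**Items and Rankings.** A *batch* $X=(x_1,\dots,x_m)$ consists of $m\ge2$ independent draws from a distribution $\mathcal D_\circ$ on $\mathbb R^d$. We assume that $\mathcal D_\circ$ is *spherically symmetric*, meaning that it has a density depending only on the Euclidean norm. A *scoring vector* $\theta\in S^{d-1}$ orders the items by $\langle\theta,x_k\rangle$, with a fixed rule for ties. We write $a_{KT}(\theta,\psi,X)$ for the number of item pairs that $\theta$ and $\psi$ order in the same way.

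**Voter Types and the Angular Mean.** A *profile* $(\boldsymbol\theta,\boldsymbol\alpha)$ lists $n\ge2$ voter types, with vectors $\theta^{(i)}\in S^{d-1}$ and weights $\alpha^{(i)}>0$ summing to $1$. The *angular mean* $\theta_{\mathrm{ang}}$ is an arbitrarily chosen global minimizer of
$$F(\theta):=\sum_{j=1}^n\alpha^{(j)}\,d_\measuredangle(\theta,\theta^{(j)})^2,\qquad\theta\in S^{d-1}.$$
A minimizer exists by compactness.

**Long-Run Individual Proportionality.** Type $i$ is entitled to agree with $\alpha^{(i)}\binom m2$ comparisons per batch on average.

**Definition 2.1 (Long-Run IP Level).** For a mechanism $\theta_f$ mapping profiles to scoring vectors, the *worst-case long-run IP level* is
$$\text{long-IP}^*(\theta_f,\mathcal D_\circ^m):=\inf_{(\boldsymbol\theta,\boldsymbol\alpha)}\ \min_{i\in[n]}\ \frac{\mathbb E_{X\sim\mathcal D_\circ^m}\big[a_{KT}(\theta^{(i)},\theta_f(\boldsymbol\theta,\boldsymbol\alpha),X)\big]}{\alpha^{(i)}\binom m2}.$$

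### 2.1 Preliminaries

Let $g:=\arccos^2$ on $[-1,1]$, so that $d_\measuredangle(\theta,\psi)^2=g(\langle\theta,\psi\rangle)$.

**Proposition 2.2.** *The function $g$ is convex, and $g(\cos s)\le s^2$ for all $s\in\mathbb R$.*

*Proof.* For $0<s<\pi$ we have $g'(\cos s)=-2s/\sin s$. Sine is concave on $[0,\pi]$, so $(\sin s)/s$ decreases there. Hence $g'(\cos s)$ decreases in $s$, which means that $g'$ increases on $(-1,1)$. By continuity, $g$ is convex on $[-1,1]$. The inequality holds because $\arccos(\cos s)$ is the distance from $s$ to $2\pi\mathbb Z$. ∎

## 3 Long-Run Proportionality Reduces to Two Voters

**Theorem 3.1 (Main Result; Baharav et al., 2026).** *For every $m\ge2$ and every spherically symmetric $\mathcal D_\circ$,*
$$\text{long-IP}^*(\theta_{\mathrm{ang}},\mathcal D_\circ^m)=1.$$

Under spherical symmetry, expected agreement depends only on the angle between two scoring vectors (proof in Appendix A.2).

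**Lemma 3.2.** *For all $\theta,\psi\in S^{d-1}$,*
$$\mathbb E_{X\sim\mathcal D_\circ^m}\big[a_{KT}(\theta,\psi,X)\big]=\Big(1-\frac{d_\measuredangle(\theta,\psi)}\pi\Big)\binom m2 .$$

The substance of Theorem 3.1 is therefore the following bound.

**Theorem 3.3 (Angular Bound; Baharav et al., 2026).** *In every profile, every global minimizer $\theta_{\mathrm{ang}}$ of $F$ satisfies*
$$d_\measuredangle(\theta_{\mathrm{ang}},\theta^{(i)})\le(1-\alpha^{(i)})\pi\qquad\text{for all }i\in[n].$$

Fix a type $i$, and write $\alpha:=\alpha^{(i)}$ and $\beta:=1-\alpha$. Both are positive. We first replace everyone else by one opponent of weight $\beta$, located at a point $b$ of the real line.

**Lemma 3.4 (One Opponent).** *Let $\theta_t:=\theta_0\cos t+u\sin t$, where $\theta_0,u$ are orthonormal. There are $b,C\in\mathbb R$ such that*
$$\sum_{j\ne i}\alpha^{(j)}d_\measuredangle(\theta_t,\theta^{(j)})^2\le\beta(t-b)^2+C\qquad\text{for all }t\in\mathbb R,\tag{1}$$
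*with equality at $t=0$.*

*Proof.* Fix $j\ne i$ and let $r:=d_\measuredangle(\theta_0,\theta^{(j)})$. The component of $\theta^{(j)}$ orthogonal to $\theta_0$ has length $\sin r$, so $\langle u,\theta^{(j)}\rangle=(2p-1)\sin r$ for some $p\in[0,1]$. Thus
$$\langle\theta_t,\theta^{(j)}\rangle=\cos t\cos r+(2p-1)\sin t\sin r=p\cos(t-r)+(1-p)\cos(t+r).$$
Applying $g$ and using Proposition 2.2 gives
$$d_\measuredangle(\theta_t,\theta^{(j)})^2\le p(t-r)^2+(1-p)(t+r)^2.\tag{2}$$
Both sides equal $r^2$ at $t=0$, and the right side is a quadratic in $t$ with leading coefficient $1$. Summing over $j\neq i$ with weights $\alpha^{(j)}$ gives a quadratic with leading coefficient $\beta$. Any such quadratic has the form $\beta(t-b)^2+C$. ∎

Type $i$ can be placed on the same line at any of its positions modulo $2\pi$. We compare the mean with the two-voter optimum for the position nearest to the opponent.

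*Proof of Theorem 3.3.* Let $\theta_0:=\theta_{\mathrm{ang}}$ and $\ell:=d_\measuredangle(\theta_0,\theta^{(i)})$. Choose a unit vector $u\perp\theta_0$ with $\theta^{(i)}=\theta_0\cos\ell+u\sin\ell$, and take $\theta_t,b,C$ from Lemma 3.4.

For every $a\in\ell+2\pi\mathbb Z$ we have $d_\measuredangle(\theta_t,\theta^{(i)})^2=g(\cos(t-a))\le(t-a)^2$. Together with (1) and $\alpha+\beta=1$, this gives
$$F(\theta_t)-C\ \le\ \alpha(t-a)^2+\beta(t-b)^2\ =\ (t-\alpha a-\beta b)^2+\alpha\beta(a-b)^2,$$
with equality when $t=0$ and $a=\ell$.

Now let $a$ be a point of $\ell+2\pi\mathbb Z$ nearest to $b$, and let $t:=\alpha a+\beta b$. Since $\theta_0$ minimizes $F$,
$$(\alpha\ell+\beta b)^2+\alpha\beta(\ell-b)^2\ =\ F(\theta_0)-C\ \le\ F(\theta_t)-C\ \le\ \alpha\beta(a-b)^2.\tag{3}$$
By the choice of $a$, we have $|a-b|\le|\ell-b|$ and $|a-b|\le\pi$. So (3) forces $\alpha\ell+\beta b=0$ and $|\ell-b|\le\pi$. Therefore
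$$\ell=\ell-(\alpha\ell+\beta b)=\beta(\ell-b)\le(1-\alpha)\pi.\qquad∎$$

## 4 Discussion

The two conclusions drawn from (3) are exactly the two-voter explanation from the introduction. The angular mean, at position $0$, is the weighted average of type $i$ and its opponent, and the two are at most $\pi$ apart. However the other voters are arranged, they can pull the mean no farther from $i$ than they could by gathering at $-\theta^{(i)}$.

The symmetry of the item distribution enters only through Lemma 3.2. For other distributions, agreement is no longer a function of the angle alone, and this argument does not give proportionality.

## A Appendix for Section 3

These two routine steps follow the same lines as in Baharav et al. (2026) and are included for completeness.

### A.1 Proof of Theorem 3.1

By Lemma 3.2, the ratio for type $i$ in Definition 2.1 equals
$$\frac{\pi-d_\measuredangle(\theta_{\mathrm{ang}},\theta^{(i)})}{\pi\,\alpha^{(i)}}.$$
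By Theorem 3.3, this is at least $1$ for every type in every profile.

For the reverse inequality, take two antipodal types of weight $1/2$ each. Their distances to any unit vector sum to $\pi$, so their ratios sum to $2$, and the smaller ratio is at most $1$. Hence the infimum equals $1$. ∎

### A.2 Proof of Lemma 3.2

Let $E$ be a two-dimensional subspace containing $\theta$ and $\psi$. For a pair of items $x_k,x_{k'}$, let $z$ be the orthogonal projection of $x_k-x_{k'}$ onto $E$. The difference $x_k-x_{k'}$ has a rotation-invariant density. Hence $z$ is almost surely nonzero, and its direction is uniform on the unit circle of $E$. In particular, score ties have probability $0$.

Apart from ties, $\theta$ and $\psi$ disagree on the pair exactly when the direction of $z$ lies in one, but not both, of the half-circles centered at $\theta$ and at $\psi$. This set has length $2d_\measuredangle(\theta,\psi)$ out of $2\pi$. So the two vectors agree on the pair with probability $1-d_\measuredangle(\theta,\psi)/\pi$. Summing over the $\binom m2$ pairs proves the lemma. ∎
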